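\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Volume-preserving cocycles over higher rank toral actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose a smooth cocycle of diffeomorphisms, over a totally nonsymplectic
action of $\ZZ^k$ on a torus, is trivial at one fixed point. Must it be a
coboundary on a finite cover? Earlier positive answers require the cocycle
to be close to the identity or center bunched. We show that neither
hypothesis is needed for volume-preserving diffeomorphisms of a closed
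manifold of any dimension. The main step is to bound the mean distortion of
every fibre using only the distortion of one periodic fibre.
\end{abstract}

Katok and Spatzier \cite{KS} proved that smooth real-valued cocycles over the
standard higher rank Anosov actions are cohomologous to constants. This
raised the question of what remains true for nonabelian targets; see
\cite{KNbook}. A cocycle with values in $\Diff(N)$ over an action on $M$ is
the same thing as a lift of the action to $M \times N$, and here some
condition on one fibre is unavoidable (Proposition~\ref{prop:example}). The
basic question is whether a lift which is trivial over one fixed point must
be a product, after a finite cover and a smooth change of coordinates.

For totally nonsymplectic (TNS) actions on tori, Ni\c{t}ic\u{a} and T\"or\"ok
\cite{NT2} gave a positive answer for cocycles close to the identity,
building on their work with Katok \cite{KNT}. Small cocycles over certain
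Weyl chamber flows were treated in \cite{KN}. Damjanovi\'c and Xu \cite{DX}
replaced smallness by center bunching, for a class of TNS actions on
infranilmanifolds. Both hypotheses say that the base dominates the fibre,
which is what makes the stable holonomies converge. In the Liv\v{s}ic theorem
for a single Anosov map, such hypotheses were removed by Kocsard and Potrie
\cite{KP} in low dimensions and by Avila, Kocsard and Liu \cite{AKL} in
general, but there one assumes triviality over \emph{every} periodic orbit.

In this paper, we give a positive answer for all smooth volume-preserving
cocycles over TNS actions by toral automorphisms (Theorem~\ref{thm:main}).
There is no smallness or bunching hypothesis, and no restriction on the
dimension of $N$. We first show that the growth rate of the mean distortion
can be transported between fibres along the walls of the Weyl chambers. This
is enough to construct holonomies as measurable maps. The holonomies force
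all periodic data to be trivial on a finite cover, at which point \cite{AKL}
applies. (We do not settle the question for cocycles which preserve no
volume.)

\section{Notations}

The following notations are fixed throughout. Smooth means $C^\infty$.

\begin{list}{}{\setlength{\itemsep}{0pt}
\setlength{\parsep}{0pt}
\setlength{\labelwidth}{0.85in}
\setlength{\leftmargin}{1.1in}
\setlength{\labelsep}{0.25in}}
\item[$\Gamma$]
The additive group $\ZZ^k \subset \RR^k$, with the $\ell^1$ norm $|\cdot|$
\item[{$[a]$}]
The coordinatewise integer part of $a \in \RR^k$
\item[$M$]
The torus $\RR^d/\ZZ^d$, on which $\Gamma$ acts through $GL_d(\ZZ)$ by
$x \mapsto gx$
\item[$\chi$]
A Lyapunov functional: the linear form on $\RR^k$ given by the logarithm of
the modulus of a joint eigenvalue of $\Gamma$
\item[$V_\chi$]
The corresponding summand of $\RR^d = \bigoplus_\chi V_\chi$
\item[$\lambda_{x+T}$]
The Haar probability measure on the coset $x+T$ of a subtorus $T$
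\item[$\delta_x$]
The Dirac measure at $x$
\item[$\dist(\nu,\nu')$]
The supremum of $\int \phi\,d\nu - \int \phi\,d\nu'$ over $1$-Lipschitz
$\phi: M \to \RR$
\item[$N$]
A closed connected Riemannian manifold
\item[$\mu$]
The volume of $N$, normalized to have mass $1$
\item[$\Diff_\mu(N)$]
The group of smooth diffeomorphisms of $N$ preserving $\mu$
\item[$A$]
A smooth cocycle $\Gamma \times M \to \Diff_\mu(N)$
\end{list}

The last line means that $A(g,x)z$ is smooth in $(x,z)$ and that
\[
A(g+h,x) = A(g,hx)\,A(h,x).
\]
Thus $\Gamma$ acts on $M \times N$ by $g(x,z) = (gx, A(g,x)z)$. We call $A$
a \emph{smooth coboundary} if $A(g,x) = P(gx)P(x)^{-1}$ for a smooth family
of diffeomorphisms $P(x)$. A point $p \in M$ is \emph{periodic} if its
stabilizer $\Gamma_p$ has finite index. In that case $\Gamma_p$ acts on $N$
through $g \mapsto A(g,p)$.

We always assume that the action on $M$ is \emph{TNS}: no Lyapunov functional
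is zero, and none is a negative multiple of another. This condition passes to
subgroups of finite index, and implies that some element of $\Gamma$ is
hyperbolic. The action need not be irreducible or semisimple. The standard
example is the action of the totally positive units of a totally real number
field of degree at least $3$ on the torus defined by its ring of integers.

\section{Mean distortion}

In this section, we measure the size of $A(g,x)$ by an $L^2$ norm, which has
better convexity properties than the $C^1$ norm.

The inner products on a finite dimensional real vector space form a symmetric
space of nonpositive curvature \cite[Chapter~II.10]{BH}. We normalize the
distance from $q$ to $q'$ to be $(\sum_i (\log s_i)^2)^{1/2}$, where the
$s_i^2$ are the eigenvalues of $q'$ relative to $q$. Linear isomorphisms
induce isometries of these spaces. If $m$ is the midpoint of $q'$ and $q''$,
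then for every $q$,
\begin{align}
\dist(q,m)^2 &\leq \tfrac12 \dist(q,q')^2 + \tfrac12 \dist(q,q'')^2
- \tfrac14 \dist(q',q'')^2, \label{eq:cn} \\
\dist(q,m) &\leq \tfrac12 \dist(q,q') + \tfrac12 \dist(q,q'').
\label{eq:convex}
\end{align}

For $\xi = (x,z) \in M \times N$, let $q_\xi(g)$ be the inner product on
$T_zN$ obtained by pulling back the Riemannian metric along $A(g,x)$. Put
$\Delta(g,\xi) = \dist(q_\xi(0), q_\xi(g))$. Then
$\|D_z A(g,x)\| \leq e^{\Delta(g,\xi)}$, and the cocycle identity gives
\begin{equation} \label{eq:distance}
\dist(q_\xi(g), q_\xi(h)) = \Delta(h-g, g\xi).
\end{equation}

By the chain rule, the first and second derivatives of the action of $g$ on
$M \times N$ grow at most exponentially in $|g|$. We can therefore fix
$B \geq 1$ such that $\Delta(g,\xi) \leq B|g|$, and such that each of
\[
A(g,x)z, \qquad \|D_z A(g,x)\|, \qquad \Delta(g,(x,z))^2
\]
is $e^{B|g|}$-Lipschitz in $(x,z)$.

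For a probability measure $\nu$ on $M$, define the \emph{mean distortion}
\[
\ell(g,\nu) = \|\Delta(g,\cdot)\|_{L^2(\nu \times \mu)},
\]
and put
\[
L(n) = \sup \{ \ell(g,\delta_x) : |g| \leq n,\ x \in M \}.
\]
Because $A$ preserves $\mu$, the element $g$ carries $\nu \times \mu$ to
$g\nu \times \mu$, whether or not $\nu$ is invariant. Hence by
(\ref{eq:distance}),
\begin{equation} \label{eq:l2}
\ell(h-g, g\nu) = \| \dist(q_\xi(g), q_\xi(h)) \|_{L^2(\nu \times \mu)}.
\end{equation}

\begin{lemma} \label{lem:basic}
Let $\nu, \nu'$ be probability measures on $M$, and let $g,h \in \Gamma$.
\begin{enumerate}
\item[(a)] We have $\ell(g+h,\nu) \leq \ell(g,h\nu) + \ell(h,\nu)$.
\item[(b)] For each positive integer $n$, we have
$\ell(g,\nu) \leq \lceil |g|/n \rceil L(n)$.
\item[(c)] If $\dist(\nu,\nu') \leq e^{-B|g|}$, then
$|\ell(g,\nu) - \ell(g,\nu')| \leq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
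(a) Apply the triangle inequality and Minkowski's inequality to
(\ref{eq:l2}).

(b) For $|g| \leq n$ this holds because
$\ell(g,\nu)^2 = \int \ell(g,\delta_x)^2\,d\nu(x)$. In general, write $g$ as
a sum of $\lceil |g|/n \rceil$ elements of norm at most $n$ and use (a).

(c) The Lipschitz bound for $\Delta^2$ gives
$|\ell(g,\nu)^2 - \ell(g,\nu')^2| \leq 1$, which implies the claim.
\end{proof}

The next lemma says that a path which is nearly straight at each vertex is
nearly straight. It plays the role of the avalanche principle of Goldstein
and Schlag \cite{GS}. The use of uniform convexity to study the growth of
cocycles follows Karlsson and Margulis \cite{KM}.

\begin{lemma} \label{lem:straight}
Let $g_0, \dots, g_J \in \Gamma$ with $J \geq 2$, and put
$\ell_{ij} = \ell(g_j - g_i, g_i \nu)$. Suppose $0 \leq \beta \leq \alpha$
satisfy $\ell_{j,j+1} \leq \alpha$ for $0 \leq j < J$ and
$\ell_{j-1,j+1} \geq 2\beta$ for $0<j<J$. Then
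\[
\ell_{0J} \geq J \ell_{01} - J^2 \sqrt{\alpha^2 - \beta^2}.
\]
\end{lemma}
\begin{proof}
Write $q_j = q_\xi(g_j)$ and $r_j = \dist(q_0,q_j)$, and let $\epsilon_j$ be
the distance from $q_j$ to the midpoint of $q_{j-1}$ and $q_{j+1}$. These are
functions of $\xi$. Integrating (\ref{eq:cn}) against $\nu \times \mu$ gives
$\|\epsilon_j\|_{L^2}^2 \leq \alpha^2 - \beta^2$. By (\ref{eq:convex}), we
have $r_j \leq \frac12(r_{j-1} + r_{j+1}) + \epsilon_j$, that is,
\[
r_{j+1} - r_j \geq r_j - r_{j-1} - 2\epsilon_j.
\]
Summing twice yields
$J r_1 \leq r_J + 2\sum_{j=1}^{J-1} (J-j)\epsilon_j$. Now take $L^2$ norms.
\end{proof}

\section{A comparison of growth rates}

In this section, we show that slow growth over one periodic point implies
slow growth over all points. We move between fibres along a direction of $M$
on which some $a \in \RR^k$ acts isometrically. Averaging along such
directions is also used by Brown, Fisher and Hurtado \cite{BFH}, where
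semicontinuity gives an inequality between exponents. Here we need
inequalities in both directions, and for this we need a rate of
equidistribution.

We call $\Gamma$-invariant subtori $T' \subset T''$ \emph{adjacent} if they
are distinct and no invariant subtorus lies strictly between them.

\begin{lemma} \label{lem:interpolate}
Let $T' \subset T''$ be adjacent, and let $\chi$ be a Lyapunov functional of
the action on $T''/T'$. Then there exist $c>0$ and probability measures
$\nu(x,t)$ on $M$, for $x \in M$ and $t \in \RR$, such that
\[
g\,\nu(x,t) = \nu(gx, t + \chi(g)) \qquad (g \in \Gamma),
\]
and such that for all $R \geq 1$,
\begin{align*}
\dist(\nu(x,t), \lambda_{x+T'}) &\leq e^{-R} \qquad (t \leq -cR), \\
\dist(\nu(x,t), \lambda_{x+T''}) &\leq e^{-R} \qquad (t \geq cR).
\end{align*}
\end{lemma}
\begin{proof}
Let $V' \subset V''$ be the Lie algebras of $T'$ and $T''$. In the
complexification of $V''/V'$, choose a joint eigenvector belonging to $\chi$
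with algebraic coordinates, taking it real if its eigenvalues are real. Let
$W$ be the span of its real and imaginary parts. For a suitable Euclidean
norm on $W$, each $g$ acts as a similarity of ratio $e^{\chi(g)}$.

Let $w$ be a standard Gaussian vector in $W$, lifted to $V''$ by a fixed
linear section. Let $y$ be an independent Haar random point of $T'$, and
define $\nu(x,t)$ to be the law of $x + e^t w + y$. A change of lift is
absorbed by $y$, so the equivariance holds. Clearly
$\dist(\nu(x,t), \lambda_{x+T'}) = O(e^t)$.

We compare the Fourier coefficients of $\nu(x,t)$ and $\lambda_{x+T''}$ at an
integral linear form $\omega$ on $\RR^d$. They are both zero unless $\omega$
vanishes on $V'$, and they agree if $\omega$ vanishes on $V''$. In the
remaining case, their difference has modulus
\[
\exp(-2\pi^2 e^{2t} \|\omega|_W\|^2).
\]
The smallest rational subspace of $V''/V'$ containing $W$ is invariant, so by
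adjacency it is the whole space. Thus $\omega|_W \neq 0$. Since $W$ is
spanned by algebraic vectors, Liouville's inequality gives
$\|\omega|_W\| \geq c_1 \|\omega\|^{-b}$ for constants $c_1>0$ and $b \geq 1$
(as in Katznelson's lemma \cite{Katz}).

A $1$-Lipschitz function on $M$ of mean zero differs by $O(Q^{-1/2})$ from
its Fej\'er mean of order $Q$. That mean has $O(Q^d)$ Fourier coefficients,
each of size $O(1)$. Therefore for some $c_2>0$,
\[
\dist(\nu(x,t), \lambda_{x+T''}) =
O\left(Q^{-1/2} + Q^d \exp(-c_2 e^{2t} Q^{-2b})\right)
\]
uniformly in $x$. For $t \geq 0$, taking $Q = \lceil e^{t/(2b)} \rceil$ makes
this $O(e^{-t/(4b)})$. Any sufficiently large $c$ now has the required
properties.
\end{proof}

We will need a power saving in the end, so we define growth rates relative
to a variable unit of length. A \emph{gauge} is a function $u$ on the
positive integers with $u(n) \geq \max\{1, L(n)\}$. Given a gauge $u$, a
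nonempty $\Gamma$-invariant set $S \subseteq M$, an invariant subtorus $T$,
and $a \in \RR^k$, put
\[
s_{S,T}(a) = \sup_{n \geq 1}\, \sup_{x \in S}
\frac{\ell([na], \lambda_{x+T})}{u(n)}.
\]
This is at most $|a|+k+1$ by Lemma~\ref{lem:basic}(b). Since
$[a+a'] - [a] - [a']$ always has norm at most $k$, Lemma~\ref{lem:basic}(a)
gives
\[
s_{S,T}(a+a') \leq s_{S,T}(a) + s_{S,T}(a') + kB.
\]
Hence the \emph{growth rate}
\[
\sigma_{S,T}(a) = \lim_{K \to \infty} \frac{s_{S,T}(Ka)}{K},
\]
with $K$ running over the positive integers, exists. It is a nonnegative
subadditive function of $a$.

\begin{prop} \label{prop:compare}
Let $T' \subset T''$ be adjacent, and let $\chi$ be a Lyapunov functional of
the action on $T''/T'$. Then for any gauge and any $S$,
\[
\sigma_{S,T'}(a) = \sigma_{S,T''}(a) \qquad (a \in \ker \chi).
\]
\end{prop}
\begin{proof}
Let $T_1, T_2$ be $T', T''$ in either order, and put
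$\sigma_i = \sigma_{S,T_i}(a)$. It suffices to prove
$\sigma_1 \leq \sigma_2$, and we may assume $\sigma_1 > 0$. Fix an integer
$J \geq 2$ and let $K \to \infty$. The terms $o(1)$ below may depend on $J$,
but the constants $C_0, C_1, C_2$ depend on neither $J$ nor $K$.

For each $K$, choose $n \geq 1$ and $x \in S$ with
\[
\ell([JKna], \lambda_{x+T_1}) \geq (s_{S,T_1}(JKa) - 1)\, u(n).
\]
Put $U = Ku(n)$, which tends to infinity. Put $g_j = [jKna]$ for
$0 \leq j \leq J$, and for any $\nu$ write
$\ell_{ij}(\nu) = \ell(g_j - g_i, g_i\nu)$. The element $g_j - g_i$ is within
distance $k$ of $[(j-i)Kna]$, so
\[
\ell_{ij}(\lambda_{x+T_1}) \leq ((j-i)\sigma_1 + o(1))\,U \qquad (i<j).
\]
By the choice of $n$ and $x$, the opposite inequality holds for
$(i,j) = (0,J)$. The triangle inequality then forces
\begin{equation} \label{eq:windows}
\ell_{ij}(\lambda_{x+T_1}) = ((j-i)\sigma_1 + o(1))\,U \qquad (i<j).
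\end{equation}

We next perturb the measure. Put $R = B(2Kn|a| + k)$, so that
$B|g_j - g_i| \leq R$ when $|j-i| \leq 2$. Since $\chi(a) = 0$, there is a
constant $C_0$ with $|\chi(g_j)| \leq C_0$ for all $j$. In the notation of
Lemma~\ref{lem:interpolate}, let $\nu = \nu(x,t)$, where $|t| = cR + C_0$ and
$t$ is negative if $T_1 = T'$ and positive if $T_1 = T''$. Then
\[
\dist(g_j \nu, g_j \lambda_{x+T_1}) \leq e^{-R} \qquad (0 \leq j \leq J).
\]
By Lemma~\ref{lem:basic}(c), the estimate (\ref{eq:windows}) also holds for
$\ell_{ij}(\nu)$ when $j-i \leq 2$. We may thus apply
Lemma~\ref{lem:straight} with $\alpha$ and $\beta$ both of the form
$(\sigma_1 + o(1))U$, obtaining
\begin{equation} \label{eq:lower}
\ell_{0J}(\nu) \geq (J\sigma_1 - o(1))\,U.
\end{equation}

Finally, we translate the path away from $\ker \chi$. As $\chi \neq 0$, there
exists $h \in \Gamma$ with $|h| \leq C_1 Kn$ such that $t + \chi(h)$ has the
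opposite sign to $t$ and absolute value at least $cR + C_0$. Then
$(g_j + h)\nu$ is within $e^{-R}$ of the Haar measure on $(g_j+h)x + T_2$.
Using Lemma~\ref{lem:basic}(c) again, we get
\[
\ell_{j,j+1}(h\nu) \leq (\sigma_2 + o(1))\,U \qquad (0 \leq j < J).
\]
Apply the triangle inequality to (\ref{eq:l2}) along the path
$0, h, h+g_1, \dots, h+g_J, g_J$, and bound the first and last steps by
Lemma~\ref{lem:basic}(b). This gives
\begin{align*}
\ell_{0J}(\nu) &\leq \ell(h,\nu) + \sum_{j=0}^{J-1} \ell_{j,j+1}(h\nu)
+ \ell(h, g_J \nu) \\
&\leq (J\sigma_2 + C_2 + o(1))\,U.
\end{align*}
Comparing with (\ref{eq:lower}), we find $\sigma_1 \leq \sigma_2 + C_2/J$.
Since $J$ was arbitrary, $\sigma_1 \leq \sigma_2$.
\end{proof}

\begin{prop} \label{prop:decay}
Let $u$ be a gauge for which $\sigma_{\{0\},\{0\}}$ is identically zero. Then
for each $\epsilon>0$ and all sufficiently large integers $K$,
\[
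L(Kn) \leq \epsilon K u(n) \qquad (n \geq 1).
\]
\end{prop}
\begin{proof}
Let $T' \subset T''$ be adjacent. The Lyapunov functionals of $T''/T'$ occur
among those of $M$, and their sum with multiplicities is zero. By the TNS
condition, they cannot all be proportional. Thus $\RR^k$ is the sum of the
kernels of two of them. By Proposition~\ref{prop:compare} and subadditivity,
$\sigma_{S,T'}$ is identically zero if and only if $\sigma_{S,T''}$ is.

Choose a chain of adjacent subtori from $\{0\}$ to $M$. Going up the chain
with $S = \{0\}$, we find $\sigma_{\{0\},M} = 0$. This function is the same
as $\sigma_{M,M}$. Going down the chain with $S = M$, we find
$\sigma_{M,\{0\}} = 0$.

Let $e_1, \dots, e_k$ be the standard basis of $\Gamma$, and choose $K_0$
such that $s_{M,\{0\}}(\pm K_0 e_i) \leq \epsilon K_0/2$ for all $i$. Any $g$
with $|g| \leq Kn$ is the sum of at most $K/K_0$ elements $\pm K_0 n e_i$ and
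one element of norm at most $kK_0 n$. By Lemma~\ref{lem:basic},
\[
L(Kn) \leq (\epsilon K/2 + kK_0)\, u(n),
\]
which suffices when $K \geq 2kK_0/\epsilon$.
\end{proof}

\begin{cor} \label{cor:saving}
Suppose there exist a periodic point $p$ and $0 \leq \theta < 1$ such that
$\ell(g,\delta_p) = O(|g|^\theta)$ for $g \in \Gamma_p$. Then for some
$\eta \in (0,1)$,
\begin{equation} \label{eq:saving}
L(n) = O(n^{1-\eta}).
\end{equation}
\end{cor}
\begin{proof}
Each element of $\Gamma$ is at bounded distance from $\Gamma_p$, so we may
replace $\Gamma$ by $\Gamma_p$. After a translation of $M$, we may then
assume $p=0$.

Use the gauge $u(n) = L(n) + n^\theta$. For fixed $a$ we have
$s_{\{0\},\{0\}}(Ka) = O(K^\theta)$, so Proposition~\ref{prop:decay} applies.
Take $\epsilon = 1/2$, and take $K$ large enough that also
$K^\theta \leq K/4$. Then $u(Kn) \leq \frac34 K u(n)$ for all $n$. Since $u$
is nondecreasing, (\ref{eq:saving}) follows with $\eta = \log(4/3)/\log K$.
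\end{proof}

\section{Measurable holonomies}

Throughout this section, we assume (\ref{eq:saving}). We carry out the
holonomy construction of \cite{KNT} with convergence in measure in place of
uniform convergence.

Let $G$ be the group of invertible measure-preserving transformations of
$(N,\mu)$, modulo null sets, and put
\[
\rho(F,F') = \int_N \dist(Fz, F'z)\,d\mu(z).
\]
This metric is right invariant and induces the weak topology, for which $G$
is a topological group. Moreover, $G$ is complete for the metric
$\rho(F,F') + \rho(F^{-1},F'^{-1})$; see \cite[Section~1]{Kech}. The natural
map $\Diff_\mu(N) \to G$ is continuous, and it is injective because $\mu$ has
full support.

\begin{lemma} \label{lem:stable}
Fix $\kappa>0$. Suppose $R \geq 1$, $|g| \leq R$, and $E \in \Diff_\mu(N)$
moves each point by at most $e^{-\kappa R}$. Then
\[
\rho(A(g,x)E,\, A(g,x)) = O(R^{-\eta}),
\]
uniformly in $g$, $x$ and $E$.
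\end{lemma}
\begin{proof}
Fix an integer $J \geq 4B/\kappa$. We may assume $R$ is large. Write
$g = h_1 + \cdots + h_J$ with $|h_i| \leq 2R/J$, so that
$A(g,x) = F_J \cdots F_1$ with $F_i = A(h_i,x_i)$ for suitable $x_i \in M$.
For $z \in N$, put
\[
z_i = F_i \cdots F_1 z, \qquad z_i' = F_i \cdots F_1 E z.
\]
Let $Z$ be the set of $z$ such that
$\Delta(h_i,(x_i,z_{i-1})) > \kappa R/(4J)$ for some $i$. Each map
$z \mapsto z_i$ preserves $\mu$, so Markov's inequality and (\ref{eq:saving})
give $\mu(Z) = O(R^{-\eta})$.

Suppose $z \notin Z$. On the ball of radius $e^{-\kappa R/2}$ about
$z_{i-1}$, we have
\[
\|DF_i\| \leq e^{\kappa R/(4J)} + e^{2BR/J} e^{-\kappa R/2}
\leq 2 e^{\kappa R/(4J)}.
\]
Once $R$ is so large that $2^J \leq e^{\kappa R/4}$, induction on $i$ gives
\[
\dist(z_i,z_i') \leq 2^i e^{i\kappa R/(4J)} e^{-\kappa R}
\leq e^{-\kappa R/2} \qquad (0 \leq i \leq J).
\]
The quantity to be bounded is therefore at most
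$e^{-\kappa R/2} + \mu(Z) \operatorname{diam} N$.
\end{proof}

For $g \in \Gamma$, $x \in M$ and $v \in \RR^d$, put
\[
H_g(x,v) = A(g,x+v)^{-1} A(g,x).
\]
Directly from the definition,
\begin{align}
H_g(x,v+w) &= H_g(x+v,w)\, H_g(x,v), \label{eq:add} \\
H_{g+h}(x,v) &= A(h,x+v)^{-1}\, H_g(hx,hv)\, A(h,x). \label{eq:equiv}
\end{align}
For a nonempty set $\Sigma$ of Lyapunov functionals, let
$V_\Sigma = \bigoplus_{\chi \in \Sigma} V_\chi$. Let $C_\Sigma$ be the open
convex cone in $\RR^k$ on which every member of $\Sigma$ is negative.

\begin{lemma} \label{lem:holonomy}
For $a \in C_\Sigma$, $h \in \Gamma$ and $v \in V_\Sigma$, the limit
\[
H^\Sigma(x,v) = \lim_{t \to \infty} H_{[ta]+h}(x,v)
\]
exists in $G$, is independent of $a$ and $h$, and is continuous in $(x,v)$.
\end{lemma}
\begin{proof}
Fix a compact convex set $Q \subset C_\Sigma$. All estimates will be uniform
for $a \in Q$, $x \in M$, and $v$ in a bounded subset of $V_\Sigma$.

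The norm of $g$ on $V_\chi$ is at most a polynomial in $|g|$ times
$e^{\chi(g)}$. So there exists $\kappa>0$ such that for large $t$, the
element $g = [ta]$ satisfies $\|gv\| \leq e^{-2\kappa t}$. Suppose
$|g'-g| \leq \kappa t/(2B)$. By (\ref{eq:equiv}),
\[
H_{g'}(x,v) = A(g,x+v)^{-1} E\, A(g,x), \qquad E = H_{g'-g}(gx,gv).
\]
The map $E$ moves each point by at most
$e^{2B|g'-g|} \|gv\| \leq e^{-\kappa t}$. Also
$A(g,x+v)^{-1} = A(-g, g(x+v))$ and $|g| = O(t)$. By right invariance of
$\rho$ and Lemma~\ref{lem:stable},
\begin{equation} \label{eq:step}
\rho(H_{g'}(x,v), H_g(x,v)) = O(t^{-\eta}).
\end{equation}
In particular, it suffices to treat $h=0$.

Now let $a,a' \in Q$ and $t \leq t' \leq 2t$. The segment from $ta$ to $t'a'$
has length $O(t)$ and lies in $[t,2t] \cdot Q$. A bounded number of
applications of (\ref{eq:step}) along it gives
\[
\rho(H_{[t'a']}(x,v), H_{[ta]}(x,v)) = O(t^{-\eta}).
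\]
This bound is summable as $t$ runs over the powers of $2$, so
$H_{[ta]}(x,v)$ is uniformly Cauchy for $\rho$. So are the inverses, because
$H_g(x,v)^{-1} = H_g(x+v,-v)$. Thus the limit exists in $G$ and is
independent of $a$. It is continuous because the convergence is locally
uniform.
\end{proof}

\begin{prop} \label{prop:flat}
There is a continuous map $H: M \times \RR^d \to G$ such that for all $x$,
$v$, $w$ and $g$,
\begin{align}
H(x,v+w) &= H(x+v,w)\,H(x,v), \label{eq:flat1} \\
A(g,x+v)\,H(x,v) &= H(gx,gv)\,A(g,x). \label{eq:flat2}
\end{align}
\end{prop}
\begin{proof}
Suppose $C_\Sigma$ is nonempty. Passing to the limit in (\ref{eq:add}) and
(\ref{eq:equiv}) shows that $H^\Sigma$ satisfies both identities on
$V_\Sigma$. Equivalently, the maps
\[
\tau_v(x,F) = (x+v,\, H^\Sigma(x,v)F)
\]
form an action of $V_\Sigma$ on $M \times G$, and $g\tau_v = \tau_{gv}\, g$
for the action $g(x,F) = (gx, A(g,x)F)$ of $\Gamma$.

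By the TNS condition, $C_{\{\chi,\chi'\}}$ is nonempty for any two Lyapunov
functionals $\chi, \chi'$. This cone lies in both $C_{\{\chi\}}$ and
$C_{\{\chi'\}}$, so by Lemma~\ref{lem:holonomy}, the action of
$V_{\{\chi,\chi'\}}$ restricts to those of $V_\chi$ and $V_{\chi'}$. The
actions of the spaces $V_\chi$ therefore commute with one another. They
combine to an action $\tau$ of $\RR^d$, which again satisfies
$g\tau_v = \tau_{gv}\, g$. Define $H$ by $\tau_v(x,F) = (x+v, H(x,v)F)$.
\end{proof}

\section{Construction of the transfer map}

We now come to the rigidity theorem. If $\Lambda \subseteq \ZZ^d$ is a
$\Gamma$-invariant subgroup of finite index, then $\Gamma$ acts on the finite
cover $\RR^d/\Lambda$ of $M$. We use the same letter $A$ for the pullback of
the cocycle to this cover.

\begin{theorem} \label{thm:main}
Let $A$ be a smooth cocycle with values in $\Diff_\mu(N)$ over a TNS action
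of $\Gamma$ by automorphisms of $M$. Suppose that for one periodic point $p$,
the action of $\Gamma_p$ on $N$ factors through a finite group. Then there
exist a $\Gamma$-invariant subgroup $\Lambda \subseteq \ZZ^d$ of finite index
and a smooth map $P: \RR^d/\Lambda \to \Diff_\mu(N)$ such that
\[
A(g,x) = P(gx)\, A(g,0)\, P(x)^{-1}
\qquad (g \in \Gamma,\ x \in \RR^d/\Lambda).
\]
\end{theorem}

\begin{cor} \label{cor:main}
Let $\Gamma$ act smoothly on $M \times N$, covering the given TNS action on
$M$ and preserving a smooth volume. If the action is trivial on the fibre
over $0$, then the corresponding cocycle is a smooth coboundary on a finite
cover of $M$.
\end{cor}

We use the following case of the Liv\v{s}ic theorem of Avila, Kocsard and
Liu.

\begin{theorem}[\cite{AKL}] \label{thm:akl}
Let $f$ be a hyperbolic automorphism of a torus $M'$, and let $F(x)$, for
$x \in M'$, be a smooth family of diffeomorphisms of $N$. Suppose
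$F(f^{j-1}x) \cdots F(fx)F(x) = \id$ whenever $f^j x = x$ with $j \geq 1$.
Then there is a continuous map $P: M' \to \Diff^1(N)$ such that
$F(x) = P(fx)P(x)^{-1}$.
\end{theorem}

We also need a regularity statement of a standard kind (compare \cite{NT1}),
whose proof we include.

\begin{lemma} \label{lem:smooth}
If the map $P$ of Theorem~\ref{thm:akl} is normalized so that $P(0) = \id$,
then $P(x)z$ is smooth in $(x,z)$.
\end{lemma}
\begin{proof}
Let $X$ be any closed ball about $0$ in the stable subspace of $f$, and fix
$x \in M'$. Define diffeomorphisms of $X \times N$ by
\[
\phi_j(v,z) = (v, F(f^j(x+v))z), \qquad \psi_j(v,z) = (v, F(f^j x)z).
\]
All bounds below are uniform in $x$. For each $r$, these maps and their
inverses are bounded in $C^r$, and $\phi_j^{-1}\psi_j$ tends to the identity
exponentially fast in $C^r$.

The compositions $\phi_j \cdots \phi_i$ and their inverses have bounded first
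derivatives. For the derivative in $z$, this holds because the product of the
$F$'s telescopes to $P(f^{j+1}(x+v))P(f^i(x+v))^{-1}$. The derivative in $v$
is then bounded by a geometric series.

Put $\Phi_j = \phi_{j-1} \cdots \phi_0$ and
$\Psi_j = \psi_{j-1} \cdots \psi_0$. For $r \geq 2$, the chain rule expresses
the $r$-th derivative of $\Phi_j$ as a sum of $j$ terms. Each term is a first
derivative of the above kind, applied to a polynomial with bounded
coefficients in the derivatives of order less than $r$ of some $\Phi_i$. By
induction on $r$, the $C^r$ norm of $\Phi_j$ grows at most polynomially in
$j$. The same argument applies to $\Phi_j^{-1}$ and $\Psi_j$.

It follows that
$\Phi_{j+1}^{-1}\Psi_{j+1} = \Phi_j^{-1}(\phi_j^{-1}\psi_j)\Psi_j$ is
exponentially close to $\Phi_j^{-1}\Psi_j$ in each $C^r$. The pointwise limit
of this sequence is
\[
(v,z) \mapsto (v, P(x+v)P(x)^{-1}z),
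\]
which is therefore smooth, with bounds uniform in $x$. The same holds with
the unstable subspace in place of the stable one.

Every point of $M'$ is the sum of a bounded stable vector and a bounded
unstable vector. Since $P(0) = \id$, the maps $P(x)$ are smooth with uniform
bounds. Thus $P(x)z$ has bounded derivatives of all orders along the stable
subspace, along the unstable subspace, and along $N$. A continuous function
whose pure partial derivatives of all orders exist and are bounded is smooth,
because after a cutoff its Fourier transform decays rapidly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\ell(g,\delta_p)$ is bounded on $\Gamma_p$. By
Corollary~\ref{cor:saving}, the estimate (\ref{eq:saving}) holds, so
Proposition~\ref{prop:flat} provides a map $H$.

Choose a hyperbolic element $f_0 \in \Gamma_p$ with $A(f_0,p) = \id$, and put
\[
\Lambda = \{ f_0 m - m : m \in \ZZ^d \}.
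\]
This subgroup is $\Gamma$-invariant, and has finite index because $1$ is not
an eigenvalue of $f_0$. By (\ref{eq:flat1}), the map $m \mapsto H(p,m)$ is a
homomorphism $\ZZ^d \to G$. By (\ref{eq:flat2}), we have
$H(p,f_0m) = H(p,m)$, so this homomorphism is trivial on $\Lambda$. Applying
(\ref{eq:flat1}) in both orders gives
\[
H(p+v,m)\,H(p,v) = H(p,v)\,H(p,m) \qquad (m \in \ZZ^d).
\]
Hence $H(x,m) = \id$ for all $x \in M$ and $m \in \Lambda$.

Consequently $Y(v) = H(0,v)$ descends to a continuous map from
$M' = \RR^d/\Lambda$ to $G$, with $Y(0) = \id$. By (\ref{eq:flat2}),
\begin{equation} \label{eq:measurable}
A(g,x) = Y(gx)\,A(g,0)\,Y(x)^{-1} \qquad (g \in \Gamma,\ x \in M').
\end{equation}

Some positive multiple $f$ of $f_0$ fixes a point of $M'$ lying over $p$.
Evaluating (\ref{eq:measurable}) at that point shows that $A(f,0) = \id$, so
\[
A(f,x) = Y(fx)Y(x)^{-1}.
\]
The product of the maps $A(f,\cdot)$ around any periodic orbit of $f$ in $M'$
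is therefore trivial in $G$, and hence in $\Diff_\mu(N)$. By
Theorem~\ref{thm:akl}, we have $A(f,x) = P(fx)P(x)^{-1}$ for a continuous map
$P: M' \to \Diff^1(N)$. Replacing $P(x)$ by $P(x)P(0)^{-1}$, we may assume
$P(0) = \id$. Then $P$ is smooth by Lemma~\ref{lem:smooth}.

The volume $P(x)^*\mu$ is a continuous $f$-invariant function of $x$. Since
$f$ has a dense orbit, it is constant, and so equal to $\mu$. Thus $P$ takes
values in $\Diff_\mu(N)$. Likewise, $Y(x)^{-1}P(x)$ is a continuous
$f$-invariant map to $G$, so it is identically $\id$. Substituting $P$ for
$Y$ in (\ref{eq:measurable}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Normalize the invariant volume to have mass $1$. Its projection to $M$ has a
continuous invariant density, so it is Haar measure. The conditional volumes
$\mu_x$ on the fibres depend smoothly on $x$, and the cocycle carries $\mu_x$
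to $\mu_{gx}$. By Moser's theorem \cite{Moser}, applied with $x$ as a
parameter, there is a smooth family of diffeomorphisms of $N$ carrying $\mu$
to $\mu_x$. Conjugating by this family gives a cocycle with values in
$\Diff_\mu(N)$ which is still trivial at $0$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

We have not been able to remove the invariant volume from
Corollary~\ref{cor:main}. It is used in (\ref{eq:l2}), and the supremum norm
is no substitute, since the analogue of Lemma~\ref{lem:straight} fails in
$L^\infty$.

\section{Properties of the periodic fibres}

We finish with two statements about cocycles whose periodic fibres need not
carry finite actions. The first shows that one such fibre still constrains
all the others.

\begin{prop}
Suppose that for one periodic point $p$, every element of $\Gamma_p$ acts on
$(N,\mu)$ with zero entropy. Then the same is true for every periodic point.
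\end{prop}
\begin{proof}
By Pesin's formula \cite{Pesin}, the entropy of an element of $\Diff_\mu(N)$
is the integral of the sum of its positive Lyapunov exponents. The sum of all
the exponents is zero. So for a periodic point $p'$ and $g \in \Gamma_{p'}$,
the entropy of $A(g,p')$ vanishes if and only if all its exponents vanish
almost everywhere. By the Oseledets theorem and bounded convergence, this
happens if and only if $\ell(jg,\delta_{p'}) = o(j)$ as $j \to \infty$.

It therefore suffices to prove $L(n) = o(n)$. As in
Corollary~\ref{cor:saving}, we may assume $\Gamma = \Gamma_p$ and $p=0$.
Applying the previous paragraph to the generators and their inverses gives
$\ell(g,\delta_0) = o(|g|)$. Hence $\sigma_{\{0\},\{0\}} = 0$ for the gauge
$u(n) = Bn$. Now use Proposition~\ref{prop:decay} with $n=1$.
\end{proof}

The second shows that Theorem~\ref{thm:main} becomes false if the hypothesis
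at $p$ is simply dropped. The example is a nonsemisimple toral action, viewed
as a skew product.

\begin{prop} \label{prop:example}
Suppose $\Gamma$ acts semisimply on $\RR^d$, and let
$\gamma: \Gamma \to \ZZ$ be a nonzero homomorphism. Take $N = M$ and
\[
A(g,x)z = gz + \gamma(g)\, gx.
\]
Then $A$ is a volume-preserving cocycle which is not continuously
cohomologous to a constant on any finite cover $\RR^d/\Lambda$.
\end{prop}
\begin{proof}
The cocycle identity is immediate. If $A$ were cohomologous to a constant,
evaluation at $0$ would show that the constant is conjugate to the given
action on $N$. The skew product on $(\RR^d/\Lambda) \times N$ would then be
topologically conjugate to the diagonal action, and so would act semisimply
on first homology with coefficients in $\QQ$. But $g$ acts there by
\[
\begin{pmatrix} g & 0 \\ \gamma(g) g & g \end{pmatrix},
\]
which is not semisimple when $\gamma(g) \neq 0$.
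\end{proof}

\end{document}
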